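\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\thm}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\medskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Qb}{\overline{\mathbb Q}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Distinctness and Algebraic Degrees of the Eigenvalues in Potts Model Partition Functions for Lattice Strips}

\vspace{8mm}
{\bf Abstract}
\end{center}

On a cyclic strip of the square or triangular lattice with width $L_y$ and length $L_x$, the Potts partition function is a sum of terms $c^{(d)}\lambda^{L_x}$. Chang and Shrock found that $n_Z(L_y,d)=\frac{2d+1}{L_y+d+1}\binom{2L_y}{L_y-d}$ terms have the coefficient $c^{(d)}$, for a total of $\binom{2L_y}{L_y}$. These counts include multiplicities, so they are upper bounds on the number of distinct eigenvalues $\lambda$ and on their algebraic degrees. We prove that both bounds are sharp up to a subexponential factor, for the uniform isotropic model on both lattices. For every $L_y$ and $d$, the characteristic polynomial of the $d$'th block of the transfer matrix has a factor that is irreducible over $\mathbb C(q,v)$, occurs only once in the whole spectrum, and has degree at least $n_Z(L_y,d)\exp(-CL_y^{0.85})$, with $C$ an absolute constant. Hence the number of distinct eigenvalues and the order of the shortest linear recursion in $L_x$ are $4^{L_y-O(L_y^{0.85})}$, and no change of basis that is rational in $q$ and $v$ reduces the exponential size of the blocks. The proof combines a large-$q$ classification of the eigenvalues on the critical curves with a $p$-adic monodromy argument.

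\section{Introduction}

In the $q$-state Potts model \cite{wu}, each vertex of a graph $G=(V,E)$ carries a spin $\sigma_i\in\{1,\dots,q\}$, and an edge lowers the energy by $J$ when its two spins agree. With $v=e^{J/k_BT}-1$, the partition function is \cite{fk}
\begin{equation}
Z(G,q,v)=\sum_{\{\sigma_i\}}\prod_{ij\in E}(1+v\delta_{\sigma_i\sigma_j})
=\sum_{E'\subseteq E}q^{k(E')}v^{|E'|},
\end{equation}
where $k(E')$ is the number of components of $(V,E')$. This is the Tutte polynomial in different variables, and we treat $q$ and $v$ as indeterminates.

We consider strips of the square ($sq$) and triangular ($tri$) lattices that have free transverse and periodic longitudinal boundary conditions. The width is $L=L_y$ and the length is $L_x$. Chang and Shrock \cite{cs,cs2} (see also \cite{saleur,rj}) showed that
\begin{equation}
Z=\sum_{d=0}^{L}c^{(d)}\,{\rm Tr}\bigl(\mathcal T_d^{L_x}\bigr),\qquad c^{(d)}=U_{2d}(\sqrt q/2),
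\label{zsum}
\end{equation}
where $U_{2d}$ is a Chebyshev polynomial and $\mathcal T_d$ is a matrix over $\mathbb Z[q,v]$ of size
\begin{equation}
n_Z(L,d)=\frac{2d+1}{L+d+1}\binom{2L}{L-d},\qquad \sum_{d=0}^L n_Z(L,d)=\binom{2L}{L}.
\label{nz}
\end{equation}
Let $\chi_d(\lambda)=\det(\lambda-\mathcal T_d)$ and $\chi=\prod_d\chi_d$. We write $N_{Z,L,\lambda}$ for the number of distinct roots of $\chi$, and call an eigenvalue \emph{simple} if it is a simple root of $\chi$.

In \cite{cs} the total in (\ref{nz}) is identified with $N_{Z,L,\lambda}$, in agreement with the exact solutions for narrow strips. However, the sum rule used in \cite{cs} and the enumeration of basis states in \cite{cs2} are both insensitive to coincidences among the eigenvalues. For general $L$ they give only $N_{Z,L,\lambda}\le\binom{2L}{L}$. They also say nothing about how $\chi_d$ factorizes. Three questions therefore remain.
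\begin{enumerate}
\item How many of the eigenvalues are distinct, and how many have exactly the coefficient $c^{(d)}$?
\item What are the degrees of the irreducible equations that they satisfy? In particular, can the $\mathcal T_d$ be split into much smaller blocks?
\item What is the order of the shortest linear recursion in $L_x$ obeyed by $Z$?
\end{enumerate}

We answer these up to a subexponential factor, the second for the largest degree in each block. Our main result, Theorem 6, is that each $\chi_d$ has an irreducible factor over $\mathbb C(q,v)$ whose roots are all simple and whose degree is at least
\begin{equation}
n_Z(L,d)\,\exp(-CL^{0.85}).
\label{main}
\end{equation}
We do not prove the equality $N_{Z,L,\lambda}=\binom{2L}{L}$.

We know of no earlier proof that any of these quantities has the growth constant 4. The matrices $\mathcal T_d$ were calculated for $L\le5$ in \cite{cs2}. For open square strips, Wang \cite{wang} recently argued that the recursion order equals the dimension of the reflection-symmetric part of the $d=0$ block. That argument rests on diagonalizability and semisimplicity, which do not exclude repeated eigenvalues. The algebraic structure of Bethe ansatz solutions has been studied by computation at fixed sizes in \cite{jjz,bjjnz,bm}. The difficulty at general width is that the uniform model has no couplings that can be varied separately in order to cut the strip into narrower ones.

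Our method is to restrict $(q,v)$ to the critical curve and expand about $q=\infty$. Sections 2 and 3 adapt established tools: commuting transfer matrices for open chains \cite{sk,ddv}, the discrete Wronskian \cite{ps,bgjn}, the fusion relations and the labelling of eigenvalues by their zeros \cite{kp,opw}, and the crystal limit of the Bethe equations, in which roots of unity appear \cite{kn}. In this limit the eigenvalues fall into families, each with a sequence of integers $p_1,p_2,\dots$. The new step, in Sections 4--6, is to choose a family in which these integers are distinct primes. We show that one member of the family is simple, and then use each prime in turn to show that a large set of other members are algebraically conjugate to it.

\section{Transfer Matrices for Cyclic Strips on the Critical Curves}

Put $N=2L$. Let $e_1,\dots,e_{N-1}$ generate the Temperley--Lieb algebra with loop weight $\sqrt q$, and let $W_d$ be its standard module with $2d$ through-lines, of dimension $n_Z(L,d)$. Put $A_j=v+\sqrt q\,e_{2j-1}$ and $B_j=1+ve_{2j}/\sqrt q$. Then $\mathcal T_d$ is the action on $W_d$ of \cite{cs2,rj}
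\begin{equation}
\begin{aligned}
\mathcal T^{sq}&=(A_1A_2\cdots A_L)(B_1\cdots B_{L-1}),\\
\mathcal T^{tri}&=(A_1B_1A_2\cdots B_{L-1}A_L)(B_1\cdots B_{L-1}).
\end{aligned}
\end{equation}
We parametrize the critical curves $q=v^2$ and $q=v^3+3v^2$ by $\sqrt q=s+s^{-1}$, $s=t^\gamma$, where
\begin{equation}
sq:\ \ \gamma=2,\ \ v=t^2+t^{-2};\qquad\quad tri:\ \ \gamma=3,\ \ v=t^2-1+t^{-2}.
\label{curve}
\end{equation}
The operators
\begin{equation}
R_i(x)=1+\frac{s(x-1)}{s^2-x}\,e_i
\end{equation}
satisfy $R_i(1)=1$, $R_i(x)R_i(1/x)=1$ and the Yang--Baxter equation. For parameters $z_1,\dots,z_N$, define
\begin{equation}
\mathsf K=R_1(z_1z_2)\cdots R_{N-1}(z_1z_N)\,R_{N-1}(z_1/z_N)\cdots R_1(z_1/z_2).
\end{equation}
The \emph{lattice values} $z_i^0$ of these parameters are
\begin{equation}
sq:\ \ z_i^0=t\ \text{ for all } i;\qquad tri:\ \ z_3^0=z_5^0=\dots=z_{N-1}^0=1,\ \text{ all other } z_i^0=t^2 .
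\end{equation}
In both cases $z_1^0=s/t$. The number of $i$ with $z_i^0=s/t$ is $N'=2L$ for $sq$ and $N'=L+1$ for $tri$.

For the triangular lattice, $A_j=vR_{2j-1}(t^4)$ and $B_j=R_{2j}(t^2)$, so $\mathcal T^{tri}=v^L\mathsf K$ at the lattice values. For the square lattice, $A_j=vR_{2j-1}(t^2)$ and $B_j=R_{2j}(t^2)$, so $v^L\mathsf K=A_1B_1A_2\cdots A_L$. These factors are invertible and only neighbouring ones fail to commute. As with Coxeter elements, all their orderings are conjugate. Thus in both cases $\mathcal T_d$ and $v^L\mathsf K|_{W_d}$ have the same characteristic polynomial.

Write $\zeta=z+z^{-1}$ and
\begin{equation}
\varphi(z)=\prod_{i=1}^N(\zeta-z_i-z_i^{-1}),\qquad \phi(z)=(z-z^{-1})\varphi(z).
\end{equation}
Add a strand $0$, and let ${\rm tr}_0$ close it, so that ${\rm tr}_0\,1=\sqrt q$ and ${\rm tr}_0\,e_0=1$. The double-row transfer matrix is
\begin{equation}
\tau(z)=\varphi(z/s)\,{\rm tr}_0\bigl[R_0(szz_1)\cdots R_{N-1}(szz_N)\,R_{N-1}(sz/z_N)\cdots R_0(sz/z_1)\bigr].
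\end{equation}
We use the following standard facts \cite{sk,mn,prz,cysw}. The operators $\tau(z)$ commute with one another and satisfy $\tau(1/z)=\tau(z)$, so that $\tau$ is a polynomial of degree $N$ in $\zeta$. Exchanging $z_i$ and $z_{i+1}$ conjugates $\tau$ by $R_i(z_i/z_{i+1})$. The leading coefficient of $\tau$ is the loop encircling all $N$ strands, which acts on $W_d$ as $s^{2d+1}+s^{-2d-1}$ \cite{rsa}.

Let $\mathsf T(z)=(z-z^{-1})\tau(z)$. Substituting $sz=\pm1$, $z_1$, $1/z_1$ in the definition and using $\mathsf T(1/z)=-\mathsf T(z)$, we get
\begin{equation}
\mathsf T(\pm s)=\phi(\pm s^2),\qquad \mathsf T(z_1/s)=\phi(z_1/s^2)\,\mathsf K,\qquad \mathsf T(sz_1)=\phi(s^2z_1)\,\mathsf K^{-1}.
\label{values}
\end{equation}
By the exchange property it follows that, for every $i$,
\begin{equation}
\mathsf T(sz_i)\,\mathsf T(z_i/s)=\phi(s^2z_i)\,\phi(z_i/s^2).
\label{inv}
\end{equation}

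\thm{Theorem 1}
Suppose that $s,z_1,\dots,z_N$ are algebraically independent over $\mathbb Q$. Then $\mathsf T(z)$ has $n_Z(L,d)$ distinct joint eigenvalues on $W_d$. For each of them there are polynomials $Q_1,Q_2$ in $\zeta$, with $\deg Q_1-\deg Q_2=2d+1$, for which the Laurent polynomials
\begin{equation}
T_n(z)=Q_1(s^{n+1}z)Q_2(s^{-n-1}z)-Q_1(s^{-n-1}z)Q_2(s^{n+1}z)
\label{tn}
\end{equation}
have $T_0=\phi$ and $T_1$ equal to that eigenvalue. (Here $Q_1,Q_2$ are written as functions of $z$.)

\pf
As $z_1\to\infty$, the two factors $R_0$ become mutually inverse crossings, and $-\tau/z_1$ tends to the operator $\tau$ for the strands $2,\dots,N$. Send $z_1,z_2,\dots$ to infinity one after another. The coefficient of $\zeta^k$ in $\tau$, divided by $\prod_{i\le N-k}(-z_i)$, then tends to the loop around the last $k$ strands. These loops have simple joint spectrum on $W_d$, because each separates the standard modules on $k$ strands and the branching rule is multiplicity-free. Simplicity is an open condition, so the first assertion follows.

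Let $T_1$ be a joint eigenvalue. For a polynomial $Q$ in $\zeta$ of degree at most $M$, with $M$ large, put
\[
E_Q(z)=\phi(sz)Q(z/s^2)+\phi(z/s)Q(s^2z)-T_1(z)Q(z).
\]
Then $E_Q/(z-z^{-1})$ is a polynomial in $\zeta$ of degree at most $M+N$. By (\ref{values}) and (\ref{inv}) it satisfies the $N+2$ independent linear conditions
\[
E_Q(\pm s)=0,\qquad T_1(z_i/s)E_Q(sz_i)+\phi(s^2z_i)E_Q(z_i/s)=0 .
\]
So $Q\mapsto E_Q$ maps a space of dimension $M+1$ into one of dimension $M-1$. Its kernel therefore contains nonzero $Q_1,Q_2$ with $\delta=\deg Q_1-\deg Q_2>0$.

Define $T_0$ by (\ref{tn}); its leading coefficient is nonzero. The identity $Q_2E_{Q_1}-Q_1E_{Q_2}=0$ says that $T_0/\phi$ is invariant under $z\to s^2z$. It is therefore constant, and we normalize it to 1. Substituting $\phi=T_0$ in $E_{Q_2}=0$ gives (\ref{tn}) for $n=1$. The leading coefficient of $T_1$ is then $s^\delta+s^{-\delta}$, so $\delta=2d+1$.
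\eop

Directly from (\ref{tn}) one obtains $T_n(\pm s)=\phi(\pm s^{n+1})$ and the fusion relations
\begin{equation}
T_n(sz)T_n(z/s)=T_{n-1}(z)T_{n+1}(z)+\phi(s^{n+1}z)\phi(s^{-n-1}z),\qquad n\ge1 .
\label{tsys}
\end{equation}

\section{Determination of the Eigenvalues for Large $q$}

A \emph{profile} for the block $d$ is a convex sequence of even integers $P_0=N,P_1,P_2,\dots$ that equals $2d$ for large $n$. Such a sequence is nonincreasing. For $n\ge1$ put
\begin{equation}
m_n=\tfrac12(P_{n-1}-2P_n+P_{n+1}),\qquad p_n=\tfrac12(P_{n-1}+P_{n+1})+1=P_n+m_n+1 .
\end{equation}
Profiles correspond to the partitions of $L-d$, with $m_n$ parts equal to $n$, through
\begin{equation}
P_n=2d+2\sum_{k>n}(k-n)m_k .
\label{vac}
\end{equation}
In Bethe ansatz language, $m_n$ counts strings of length $n$ and $P_n$ is a vacancy number.

A \emph{label} $S$ is a profile together with subsets $S_n\subseteq\{1,\dots,p_n-1\}$ of size $P_n$, for $n\ge1$. The number of labels for the block $d$ is given by the identity of Bethe and Kirillov \cite{bethe,kir},
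\begin{equation}
\sum_{\text{profiles}}\ \prod_{n\ge1}\binom{P_n+m_n}{m_n}=n_Z(L,d).
\label{count}
\end{equation}
An element $I\in S_n$ stands for a root of $\Psi_{p_n}$, where
\begin{equation}
\Psi_p(\zeta)=\frac{z^p-z^{-p}}{z-z^{-1}}=\prod_{I=1}^{p-1}\Bigl(\zeta-2\cos\frac{\pi I}{p}\Bigr).
\end{equation}

We now attach a series in $t$ to each label. Let $z_i=u_iz_i^0$, and let $\mathcal R$ be a ring of coefficients in which 2 and the $u_i$ are invertible. For $n\ge1$ the unknowns are a monic polynomial $H_n(\zeta)$ of degree $P_n$ over $\mathcal R[[t]]$ and a series $V_n(z)\in1+tz\,\mathcal R[z][[t]]$. Set $H_0=\varphi$ and $V_0=1$, and define
\begin{equation}
\begin{aligned}
h_n(z)&=(1-z^2)z^{P_n}H_n(\zeta),\\
G_n(z)&=b_n\,h_n(sz)V_n(s^2z)V_n(1/z),\\
Y_n(z)&=b_n\,(s/z)^{P_n+1}h_n(z)V_n(sz)V_n(s/z),\\
\Phi_n(z)&=z^{-p_n}G_{n-1}(z)G_{n+1}(z)-z^{p_n}h_0(s^{n+2}z)h_0(s^n/z),\\
F_n(\zeta)&=\bigl[\Phi_n(1/z)-\Phi_n(z)\bigr]\big/\bigl[2(z-z^{-1})\bigr].
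\end{aligned}
\label{defs}
\end{equation}
The constant $b_n$ is fixed by $G_n(1)=h_0(s^{n+1})$. Although $h_0(z)$ contains negative powers of $t$, we have $h_0(sz)=1+O(t)$ and $Y_0=O(st^N)$. Since $h_n(0)=1$, it follows that $G_n=1+O(t)$, $Y_n=O(s)$ and $F_n=\Psi_{p_n}+O(t)$ for all $n$.

Every $X\in1+t\,\mathcal R[z^{\pm1}][[t]]$ is uniquely the product of a factor $[X]_+\in1+tz\,\mathcal R[z][[t]]$ and a factor in $1+t\,\mathcal R[z^{-1}][[t]]$, as one sees order by order. Our equations are, for $n\ge1$,
\begin{gather}
h_n(sz)V_n(s^2z)V_n(z)=\bigl[h_0(s^{n+1}z)h_0(s^{n+1}/z)-Y_{n-1}(z)Y_{n+1}(z)\bigr]_+ ,
\label{e1}\\
H_n\ \text{ divides }\ F_n .
\label{e2}
\end{gather}

\thm{Lemma 1}
Suppose that for each $n$ the roots of $\Psi_{p_n}$ lie in $\mathcal R$ and have invertible differences. For each label, (\ref{e1}) and (\ref{e2}) have exactly one solution with
\[
H_n\equiv\prod_{I\in S_n}\bigl(\zeta-2\cos(\pi I/p_n)\bigr)\pmod t .
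\]
It remains unique if series in a fractional power of $t$ are allowed. The same holds if one $H_n$ is prescribed arbitrarily, and both (\ref{e2}) and the hypothesis on the roots are dropped for that $n$.

\pf
Iterate the following two steps. First solve (\ref{e1}) for the factor $V_n(z)$, using the current values everywhere else. Then recompute $F_n$, and replace $H_n$ by the unique monic divisor of $F_n$ with the required reduction, which exists by Hensel's lemma.

Suppose that two inputs agree modulo $t^a$. In the first step the unknowns enter only through $h_n(sz)$, $V_n(s^2z)$ and $Y_{n\pm1}$, so the new $V_n$ agree modulo $st^a$. The same is then true of the $G_n$, the $F_n$ and the new $H_n$. The iteration is thus a $t$-adic contraction, uniformly in $n$.
\eop

For the solution with label $S$, define
\begin{equation}
\lambda_S=z_1^{P_1-N}\,\frac{b_1\,h_1(s/z_1)\,V_1(s^2/z_1)\,V_1(z_1)}{h_0(s^2/z_1)} .
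\label{lam}
\end{equation}

\thm{Theorem 2}
At the lattice values of the $z_i$, the characteristic polynomial of $\mathsf K$ on $W_d$ is $\prod_S(\lambda-\lambda_S)$, where $S$ runs over the labels for the block $d$.

\pf
First take algebraically independent $u_i\in\mathbb C$, and apply Theorem 1 over the field of Puiseux series in $t$. Normalize the valuation by ${\rm ord}\,s=1$. For $f=\sum_j f_jz^j$ and real $x$, put $\|f\|_x=\max_j(jx-{\rm ord}f_j)$. This is additive on products and convex in $x$, with corners at minus the valuations of the zeros of $f$. Given a joint eigenvalue, let
\[
\ell_n(x)=\|T_n\|_x-(n+1)(N+1),\qquad a_n=\ell_n(1).
\]
Each $\ell_n$ is even. Its slope for $x>0$ is at least 1, because $T_n$ is $z-z^{-1}$ times a nonzero polynomial in $\zeta$. Also $\|\phi\|_x=(N+1)|x|$ for $|x|\ge1$, so $a_0=0$. For $|x|\le1$ the three terms of (\ref{tsys}) have, up to a common constant, the sizes
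\begin{equation}
\ell_n(1+x)+\ell_n(1-x),\qquad \ell_{n-1}(x)+\ell_{n+1}(x),\qquad 0,
\label{three}
\end{equation}
and the largest of these must occur at least twice.

If $a_n>0$, then taking $x=0$ gives $2a_n\le a_{n-1}+a_{n+1}-2$. Starting from the first such $n$, the $a_n$ would grow quadratically, whereas (\ref{tn}) bounds them linearly. Hence all $a_n\le0$. For $|x|<1$ the second quantity in (\ref{three}) is then negative, so the first is zero. By convexity, $\ell_n$ is linear on $[0,2]$ for $n\ge1$.

Thus every zero of $T_n$ has valuation $0$, at least $2$, or at most $-2$. Let $P_n+1$ be the slope of $\ell_n$ on $[0,2]$. Collecting the zeros of valuation 0 in $h_n$ and the others in $V_n$, we obtain
\[
T_n=-s^{-(n+1)(N+1)}Y_n ,
\]
with $Y_n$ as in (\ref{defs}), $H_n$ integral, $V_n=1+O(s)$, and some constant $b_n$. Since $Y_n(sz)=z^{-P_n-1}G_n(z)$, the values $T_n(\pm s)=\phi(\pm s^{n+1})$ give
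\[
G_n(1)=h_0(s^{n+1}),\qquad (-1)^{P_n}G_n(-1)=h_0(-s^{n+1}).
\]
So $b_n$ is the constant defined above, and $P_n$ is even. For large $n$, the leading terms of $Q_1,Q_2$ dominate in (\ref{tn}), and $P_n+1=2d+1$.

Equation (\ref{tsys}) now reads
\[
G_n(z)G_n(1/z)=h_0(s^{n+1}z)h_0(s^{n+1}/z)-Y_{n-1}Y_{n+1},
\]
and this implies (\ref{e1}). With $z$ replaced by $sz$, it says that $\Phi_n$ is a monomial times $T_n(s^2z)T_n(z)$, and this implies (\ref{e2}). In particular the reduction of $H_n$ divides $\Psi_{p_n}$. Hence $m_n\ge0$, and the eigenvalue has a label.

By Lemma 1 the label determines $T_1$. The $n_Z(L,d)$ joint eigenvalues therefore have different labels, and by (\ref{count}) every label occurs once. By (\ref{values}), the corresponding eigenvalue of $\mathsf K$ is $T_1(s/z_1)/\phi(s^2/z_1)=\lambda_S$. Finally, the $\lambda_S$ and the entries of $\mathsf K$ lie in $\Qb[u_1^{\pm1},\dots,u_N^{\pm1}]((t))$, so we may set every $u_i=1$.
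\eop

From now on $u_i=1$.

\section{Determination of a Simple Eigenvalue for Each Prime Profile}

Let $y_n$ be the sum of the roots of $H_n$, so that $h_n(z)=1-y_nz+\cdots$. Put $\Gamma_p(\zeta)=\frac12(z^p+z^{-p})$ and
\begin{equation}
\mu_n=y_n\big|_{t=0}=\sum_{I\in S_n}2\cos\frac{\pi I}{p_n},\qquad
w_n=\frac2{p_n}\sum_{I\in S_n}\sin^2\frac{\pi I}{p_n}.
\end{equation}
For $n\ge1$, eq.\ (\ref{e1}) gives $V_n=1+sy_nz+O(st)$ and $G_n=1-sy_n(z-z^{-1})+O(st)$. Also $G_0=h_0(sz)=1-N'tz+O(t^2)$. Substituting in (\ref{defs}) and using $\Psi_{p-1}=\frac12\zeta\Psi_p-\Gamma_p$, we find
\begin{equation}
\begin{aligned}
(1+\tfrac12N't\zeta)\,F_1&=\Psi_{p_1}+N't\,\Gamma_{p_1}+O(t^2),\\
F_n&=\Psi_{p_n}+(\mu_{n-1}+\mu_{n+1})\,s\,\Gamma_{p_n}+O(st),\qquad n\ge2 .
\end{aligned}
\label{fexp}
\end{equation}
The next theorem locates the order at which $S_n$ first affects the eigenvalue.

\thm{Theorem 3}
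Let $S$ and $S'$ be labels, possibly for different blocks. Suppose that $P_a=P'_a$ for $a\le n$, that $S_a=S'_a$ for $a<n$, and that $P_{n-1}>0$. Then $w_1,\dots,w_{n-1}$ are positive and
\begin{equation}
\lambda_{S'}/\lambda_S=1-ts^{n-1}\,w_1\cdots w_{n-1}\,(\mu_n'-\mu_n)+O(t^2s^{n-1}).
\end{equation}

\pf
Positivity holds because $P_a\ge P_{n-1}>0$ for $a<n$. Run the iteration of Lemma 1 for both labels, starting from the values at $t=0$, and let $\Delta$ denote differences. We claim that the bounds
\[
\Delta H_a=O(s^{n-a}),\qquad \Delta V_a=O(s^{n-a+1})\qquad(1\le a\le n)
\]
are preserved. They imply $\Delta(Y_{a-1}Y_{a+1})=O(ts^{n-a+1})$. For $a=n$ this is because each $Y$ is $O(s)$. For $a<n$ it follows from $Y_{a-1}=O(st)$, $\Delta Y_{a+1}=O(s^{n-a})$ and $\Delta Y_{a-1}=O(s^{n-a+2})$. Hence (\ref{e1}) and (\ref{defs}) give
\begin{align*}
\Delta V_a&=sz\,\Delta y_a+O(ts^{n-a+1}) &&(a\le n),\\
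\Delta G_a&=-s(z-z^{-1})\Delta y_a+O(ts^{n-a+1}) &&(a\le n),\\
\Delta F_a&=s\,\Delta y_{a+1}\,\Gamma_{p_a}+O(ts^{n-a}) &&(a<n).
\end{align*}
This proves the claim, and the same formulas hold for the solutions themselves.

At a root $\zeta=2\cos\theta$ of $\Psi_p$ one has $-\Gamma_p/\Psi_p'=(2/p)\sin^2\theta$. Summing the displacements of the roots of $H_a$ gives
\[
\Delta y_a=s\,w_a\,\Delta y_{a+1}+O(ts^{n-a})\qquad(a<n).
\]
Also $\Delta y_n=\mu'_n-\mu_n+O(t)$. Since $s=O(t^2)$, eq.\ (\ref{lam}) gives $\lambda_{S'}/\lambda_S=1-t\,\Delta y_1+O(t^2s^{n-1})$, and the result follows.
\eop

Let $r\ge0$ be even. We call a profile \emph{prime of depth $r$} if $P_{r+1}=2d$ and, for $1\le n\le r$, the number $p_n=2k_n+1$ is a prime $\ge13$ and $0<P_n<p_n-1$. In that case
\begin{equation}
p_1>p_2>\dots>p_r>p_{r+1}\ge p_{r+2}\ge\cdots .
\label{order}
\end{equation}
Every block has a prime profile of depth 0, namely $N,2d,2d,\dots$.

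For a prime $p=2k+1$, the roots of $\Psi_p$ are $\pm\eta_1,\dots,\pm\eta_k$, where $\eta_a=2\cos(2\pi a/p)$; the plus sign corresponds to even $I$. The $\eta_a$ form an integral basis of $\mathbb Q(\eta_1)$, and each has trace $-1$. Call $S_n$ \emph{balanced} if it has equally many even and odd elements.

The \emph{packed} label $S^\circ$ of a profile has $S_n^\circ=\{1,\dots,P_n\}$ for all $n$. If the profile is prime and $n\le r$, then $\mu_n^\circ$ is positive, and it has trace zero because $S_n^\circ$ is balanced. Hence $\mu_n^\circ$ is irrational.

\thm{Theorem 4}
If $S^\circ$ is the packed label of a prime profile, then $\lambda_{S'}\ne\lambda_{S^\circ}$ for every other label $S'$, in any block.

\pf
Suppose that $\lambda_{S'}=\lambda_{S^\circ}$. The leading power of $t$ in (\ref{lam}) gives $P_1'=P_1$. Assume inductively that the hypotheses of Theorem 3 hold for some $n\le r+1$. Then $\mu'_n=\mu_n^\circ$.

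Let $n\le r$. This common value is irrational and lies in the cyclotomic fields of orders $p_n$ and $2p_n'$, so $p_n$ divides $p'_n$. But $p_n'\le P_{n-1}+1<2p_n$. Hence $p_n'=p_n$ and $P'_{n+1}=P_{n+1}$. Since $S_n^\circ$ is the only subset of its size that maximizes $\mu_n$, we get $S'_n=S_n^\circ$, and the induction continues.

Let $n=r+1$. Then $P'_{n+1}\le P_n=P_{n+1}$, so $p'_n\le p_n$. If $P_n>0$, then
\[
\mu_n'\le\sum_{I=1}^{P_n}2\cos(\pi I/p_n')\le\mu_n^\circ ,
\]
with equality throughout only when $p'_n=p_n$ and $S'_n=S_n^\circ$. If $P_n=0$, these two equalities are automatic. So $P'_{r+2}=P'_{r+1}$, and by convexity the profile of $S'$ is constant from there on. The remaining subsets are then forced, and $S'=S^\circ$.
\eop

\section{Determination of Conjugate Eigenvalues}

\thm{Theorem 5}
Fix a prime profile of depth $r$. Suppose that $S_n$ is balanced for $n\le r$ and that $S_n=S_n^\circ$ for $n>r$. Then $\lambda_S$ and $\lambda_{S^\circ}$ have the same minimal polynomial over $\Qb(t)$.

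\pf
We pass from $S^\circ$ to $S$ by changing $S_r$, then $S_{r-1}$, and so on. It is therefore enough to fix $n\le r$ and all $S_a$ with $a\ne n$, where $S_a=S_a^\circ$ for $a<n$, and to prove the following. If a polynomial $f\in\Qb[t,\lambda]$ vanishes at $\hat\lambda_S=z_1^{N-P_1}\lambda_S$ for one balanced $S_n$, then it does so for all of them.

Write $p=p_n=2k+1$ and $j=P_n/2$, so that $k\ge6$ and $0<j<k$. We shall realize these $\binom kj^2$ series as the images of one element of an integral domain under injective homomorphisms.

\medskip\noindent\emph{Step 1: choice of a $p$-adic embedding.}
By (\ref{fexp}), after multiplication by a unit if $n=1$,
\begin{equation}
F_n=\Psi_p+\kappa\,t^\alpha\,\Gamma_p+O(t^{\alpha+1}).
\label{fk}
\end{equation}
Here $(\kappa,\alpha)=(N',1)$ for $n=1$, and $(\kappa,\alpha)=(\mu^\circ_{n-1}+\mu_{n+1},\gamma)$ for $n\ge2$. We claim that $\kappa$ is a unit under some embedding $\Qb\subset\Qb_p$. For $n=1$ this is clear, because $p_1=L+1+P_2/2>L+1$.

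For $n\ge2$, the algebraic integer $\kappa$ lies in the cyclotomic field of order $2p_{n-1}p_{n+1}$, where $p$ is unramified by (\ref{order}). If the claim failed, $p$ would divide $\kappa$. Since $p_{n-1}$ is prime to $2p_{n+1}$, we can conjugate $\mu_{n-1}^\circ$ arbitrarily while fixing $\mu_{n+1}$. So $p$ would divide the difference between $\mu^\circ_{n-1}$ and each of its conjugates. In the integral basis $\eta_a$ for the prime $p_{n-1}$, such a difference has coordinates between $-2$ and $2$, so it would vanish. This contradicts the irrationality of $\mu^\circ_{n-1}$.

Fix such an embedding. Let $\oo$ be the ring of integers of a finite extension of $\mathbb Q_p$, and let $\mathbb F$ be its residue field. We take $\oo$ large enough to contain the coefficients of $f$ (after scaling), the roots of all the $\Psi_{p_a}$, the roots of $X^k+1$, $X^k+2$ and $X^{2\alpha}-1$, and elements $\rho,\varpi,\epsilon$ with
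\[
\kappa\rho^\alpha=p,\qquad \varpi^k=p,\qquad \epsilon^{k-1}=\varpi .
\]
Since $1/\alpha\ge1/3\ge2/k$, the element $\varpi^2$ divides $\rho$.

\medskip\noindent\emph{Step 2: rescaling.}
Let $H^+(X)$ and $H^-(X)$ be monic polynomials of degree $j$ with indeterminate coefficients, denoted collectively by $\mathbf a$. Prescribe
\[
H_n(\zeta)=(-\varpi^2/16)^j\,H^+\bigl(4(\zeta-2)/\varpi\bigr)\,H^-\bigl(-4(\zeta+2)/\varpi\bigr),
\]
which is monic with coefficients in $\oo[\mathbf a]$. For $a\ne n$, (\ref{order}) shows that $p\nmid2p_a$, so the roots of $\Psi_{p_a}$ are distinct in $\mathbb F$. By Lemma 1 we can solve all the equations except (\ref{e2}) for this $n$, over $\oo[\mathbf a][[t]]$. This gives $\hat\lambda\in\oo[\mathbf a][[t]]$, and a series $F_n\in\oo[\mathbf a,\zeta][[t]]$ that still has the form (\ref{fk}).

Put $t=\rho x$ and
\[
F^\pm(X)=p^{-1}F_n\bigl(\pm(2+\varpi X/4)\bigr).
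\]
In terms of $\omega=\zeta^2-4=(z-z^{-1})^2$, we have $\Psi_p\equiv\omega^k$ and $\Gamma_p\equiv\zeta^p/2$ modulo $p$. The expansion of $\sin p\theta/\sin\theta$ about $\theta=0$ then gives
\[
\Psi_p=\omega^k+p\Bigl(1+\frac{p^2-1}{24}\,\omega+\omega^2\psi(\omega)\Bigr),\qquad\psi\in\mathbb Z[\omega].
\]
Our substitution makes $\omega=\varpi X(1+\varpi X/16)$ and $\Gamma_p\equiv\pm1\pmod p$. Therefore
\begin{equation}
F^\pm\equiv X^k+1\pm x^\alpha-\frac{\varpi}{24}X+\frac{k\varpi}{16}X^{k+1}\pmod{\varpi^2}
\label{fpm}
\end{equation}
in $\oo\langle x,\mathbf a,X\rangle$. Angle brackets denote the $p$-adic completion of a polynomial ring.

\medskip\noindent\emph{Step 3: the ring of solutions.}
Let $\mathcal A=\oo\langle x\rangle$. Let $\mathcal B$ be the quotient of $\oo\langle x,\mathbf a\rangle$ by the coefficients of the remainders of $F^+$ modulo $H^+$ and of $F^-$ modulo $H^-$. By (\ref{fpm}),
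\[
\overline{\mathcal B}:=\mathcal B\otimes_\oo\mathbb F=\mathcal B^+\otimes_{\mathbb F[x]}\mathcal B^- ,
\]
where $\mathcal B^\pm$ is the universal ring for a monic divisor of degree $j$ of $X^k+1\pm x^\alpha$. Such a ring is free of rank $\binom kj$ over $\mathbb F[x]$. It is \'etale where $1\pm x^\alpha\ne0$, and its fibre is a single point where $1\pm x^\alpha=0$. Since $\mathcal B$ is $p$-adically complete, it is generated as an $\mathcal A$-module by $\binom kj^2$ elements.

Hensel's lemma at $x=0$ gives $\binom kj^2$ distinct $\mathcal A$-homomorphisms $\mathcal B\to\oo[[x]]$. It follows that $\mathcal B$ is free over $\mathcal A$ of this rank. On putting $x=t/\rho$, each homomorphism gives a power series solution of all of (\ref{e1}) and (\ref{e2}), because the two factors of $H_n$ are coprime. At $t=0$, exactly $j$ roots of $H_n$ reduce to $2$ in $\mathbb F$ and $j$ reduce to $-2$. Every $\eta_a$ reduces to 2, so $S_n$ is balanced.

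By the uniqueness in Lemma 1, different homomorphisms give different $S_n$. So each balanced $S_n$ occurs once, and its homomorphism sends $\hat\lambda$ to $\hat\lambda_S$.

\medskip\noindent\emph{Step 4: the local rings of $\mathcal B$ are domains.}
Every maximal ideal $\mathfrak n$ of $\mathcal B$ contains $p$. If $x^{2\alpha}-1\notin\mathfrak n$, then $\overline{\mathcal B}$ is regular at $\mathfrak n$. Since $\mathcal B$ is flat over $\oo$, the ring $\mathcal B_{\mathfrak n}$ is regular, and hence a domain.

Otherwise $x-x_0\in\mathfrak n$ for some $x_0\in\oo$ with $x_0^\alpha=\pm1$. We treat $x_0^\alpha=-1$; the other case is the same with $H^+$ and $H^-$ interchanged. Since $X^k+2$ has distinct roots in $\mathbb F$, the completion $\widehat{\mathcal B}_{\mathfrak n}$ is free of rank $\binom kj$ over $\oo[[x-x_0]]$.

Let $\mathbb M$ be the completion of ${\rm Frac}(\oo)(\xi)$ in the Gauss valuation; its residue field is $\mathbb F(\xi)$. Embed $\oo[[x-x_0]]$ in $\mathbb M$ by $x=x_0(1+\epsilon^k\xi)$, and extend this embedding to a homomorphism $\iota:\widehat{\mathcal B}_{\mathfrak n}\to\overline{\mathbb M}$. The polynomial $\iota H^+$ has integral coefficients. It divides a polynomial $f_1$ that differs from the right side of (\ref{fpm}) by $\varpi^2$ times an integral polynomial of degree less than $j$. Modulo the maximal ideal,
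\begin{equation}
f_1(X)\equiv X^k,\qquad \epsilon^{-k}f_1(\epsilon X)\equiv X^k-\frac X{24}-\alpha\xi .
\label{trinomial}
\end{equation}
Thus $f_1$ has exactly $k$ integral roots, and all of them are divisible by $\epsilon$. So $\epsilon^{-j}(\iota H^+)(\epsilon X)$ reduces to a divisor of degree $j$ of the trinomial in (\ref{trinomial}).

Since $p>k$, the polynomial $X^k-X/24$ has $k-1$ simple critical points $X_c$ over $\overline{\mathbb F}$. Its critical values $(1-k)X_c/(24k)$ are distinct. The covering that it defines is tame, and its monodromy group is transitive and generated by transpositions. Hence the trinomial has the full symmetric group as its Galois group over $\mathbb F(\xi)$ \cite[\S4.4]{serre}, and its $\binom kj$ monic divisors of degree $j$ are conjugate.

The automorphisms of $\overline{\mathbb M}/\mathbb M$ induce all automorphisms of the residue extension. Therefore $\iota$ has at least $\binom kj$ conjugates. The algebra $\widehat{\mathcal B}_{\mathfrak n}\otimes\mathbb M$ has dimension $\binom kj$, so it is a field. Its subrings $\widehat{\mathcal B}_{\mathfrak n}$ and $\mathcal B_{\mathfrak n}$ are domains.

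\medskip\noindent\emph{Step 5: conclusion.}
A finite flat cover of a connected scheme is connected if one of its fibres is a single point. Apply this to $\mathcal B^-$ over $\mathbb F[x]$, at a point where $x^\alpha=1$. Then apply it to $\overline{\mathcal B}$ over $\mathcal B^-$, at a point where $x^\alpha=-1$. This shows that ${\rm Spec}\,\overline{\mathcal B}$ is connected. It contains every closed point of ${\rm Spec}\,\mathcal B$, which is therefore connected too.

A connected Noetherian ring whose local rings are domains is a domain, so $\mathcal B$ is one. It is finite over $\mathcal A$, and the homomorphisms of Step 3 are injective on $\mathcal A$, so they are injective. If one of them annihilates $f(\rho x,\hat\lambda)$, then this element is zero, and all of them annihilate it.
\eop

\section{Determination of the Growth of the Degrees and of $N_{Z,L_y,\lambda}$}

It remains to find a prime profile with many balanced labels. The following lemma is proved in the appendix.

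\thm{Lemma 2}
There is an absolute constant $C$ such that, for every $L\ge1$ and $0\le d\le L$, some prime profile for the block $d$ satisfies
\begin{equation}
\prod_{n=1}^r\binom{k_n}{P_n/2}^{2}\ \ge\ n_Z(L,d)\exp(-CL^{0.85}).
\label{many}
\end{equation}

\thm{Theorem 6}
For cyclic strips of the square and triangular lattices, every width $L$, and every $0\le d\le L$, the polynomial $\chi_d$ has a factor that is irreducible over $\mathbb C(q,v)$, divides $\chi=\prod_{d'}\chi_{d'}$ exactly once, and has degree at least
\[
n_Z(L,d)\exp(-CL^{0.85}).
\]
The same holds over $\mathbb C(t)$ after restriction to the critical curve (\ref{curve}).

\pf
Take the profile of Lemma 2, and let $f$ be the minimal polynomial of $v^L\lambda_{S^\circ}$ over $\Qb(t)$. It remains irreducible over $\mathbb C(t)$. By Theorems 2 and 4, it divides the restriction of $\chi_d$ and occurs exactly once in the restriction of $\chi$. So each root of $f$ equals $v^L\lambda_S$ for exactly one label $S$. By Theorem 5, the degree of $f$ is at least the left side of (\ref{many}).

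Now factor $\chi$ over $\mathbb C(q,v)$. Since $\chi$ is monic in $\lambda$, its monic irreducible factors have polynomial coefficients and keep their degrees on the curve. The restriction of one factor of $\chi_d$ is divisible by $f$. That factor has degree at least $\deg f$, and it occurs only once in $\chi$ because $f$ does.
\eop

\thm{Corollary 1}
The number of distinct eigenvalues whose coefficient in $Z$ is exactly $c^{(d)}$ lies between $n_Z(L,d)\exp(-CL^{0.85})$ and $n_Z(L,d)$. In particular,
\begin{equation}
\binom{2L}{L}\exp(-CL^{0.85})\le N_{Z,L,\lambda}\le\binom{2L}{L},\qquad \lim_{L\to\infty}N_{Z,L,\lambda}^{1/L}=4 .
\end{equation}
The shortest linear recursion for $Z$ in $L_x$, with coefficients in $\mathbb C(q,v)$, has order $N_{Z,L,\lambda}$ and obeys the same bounds.

\pf
By (\ref{zsum}), the coefficient of an eigenvalue is the sum of the $c^{(d)}$ weighted by its multiplicities in the $\chi_d$. The $c^{(d)}$ have different degrees. So this coefficient is never zero, and it equals $c^{(d)}$ exactly when the eigenvalue is simple and belongs to the block $d$. The bounds now follow from Theorem 6. No eigenvalue is zero, since the $A_j$ and $B_j$ are invertible. Hence the order of the recursion is the number of distinct eigenvalues.
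\eop

\thm{Corollary 2}
Every block-triangular form of $\mathcal T_d$ over $\mathbb C(q,v)$ has a diagonal block of size at least $n_Z(L,d)\exp(-CL^{0.85})$.

\pf
The irreducible factor of Theorem 6 divides the characteristic polynomial of one diagonal block.
\eop

\section{Some Examples}

For the square strip with $L=2$, the block $d=1$ has the single profile $4,2,2,\dots$. Here $p_1=4$, and the three labels have $\mu_1=\sqrt2,\,0,\,-\sqrt2$. Equation (\ref{lam}) gives
\begin{equation}
\lambda_S=t^{-2}\bigl(1-\mu_1t+O(t^2)\bigr).
\end{equation}
At $q=v^2$, the exact eigenvalues listed in \cite{cs}, divided by $v^2$, are $v+1$ and $v+2\pm\sqrt{2v+3}$. With $v=t^2+t^{-2}$, these have the stated expansions. The rational eigenvalue shows that $\chi_d$ itself need not be irreducible.

For an example of Theorems 4 and 5, take $L=20$, $d=6$ and the profile $40,24,16,12,12,\dots$. It is prime of depth 2, with $p_1=29$ and $p_2=19$. On either lattice, $\chi_6$ therefore has an irreducible factor with simple roots and degree at least
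\begin{equation}
\binom{14}{12}^2\binom{9}{8}^2=670761 .
\end{equation}

\section{M\"obius Strips of the Square Lattice}

For these strips, $Z$ is obtained from (\ref{zsum}) by inserting the transverse reflection in each trace and replacing each $c^{(d)}$ by a polynomial of the form $\pm c^{(d')}$ \cite[eq.\ (2.13)]{cs2}. The reflection commutes with $\mathcal T_d$, so it acts as $\pm1$ on the eigenvector of a simple eigenvalue. Such an eigenvalue therefore has a nonzero coefficient. By Theorem 6, the number of distinct terms and the order of the shortest recursion are again $4^{L-O(L^{0.85})}$.

\section{Conclusions}

For the uniform isotropic Potts model on cyclic strips of the square and triangular lattices, we have shown that the dimensions $n_Z(L_y,d)$ of Chang and Shrock give both the number of simple eigenvalues and the largest algebraic degree in each block, up to a factor $\exp(O(L_y^{0.85}))$. The growth constant 4 is thus a property of the partition function itself, and it cannot be lowered by any other transfer matrix with entries rational in $q$ and $v$.

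Two questions remain open. The first is whether all $\binom{2L_y}{L_y}$ eigenvalues are distinct; our argument does not treat profiles in which the $p_n$ share prime factors. The second is the corresponding problem for chromatic polynomials. The line $v=-1$ meets each of the curves (\ref{curve}) in only one point of the $(q,v)$ plane, so our results do not apply to it.

\section{Appendix: Proof of Lemma 2}

For bounded $L$, use the profile of depth 0 and take $C$ large. We may therefore assume that $L$ is large. Baker, Harman and Pintz \cite{bhp} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. So, with $g=\lceil(4L)^{0.525}\rceil$, every interval $[x,x+g]$ with $1\le x\le3L$ contains a prime. Let $r$ be the even integer nearest to $(L/g)^{1/3}$, and put $\nu=3g(r+1)^2$.

There are at most $e^{3\sqrt L}$ partitions of $L-d$. Hence some partition $m^*$, with profile $P^*$, contributes a term $\Pi^*\ge n_Z(L,d)e^{-3\sqrt L}$ to (\ref{count}). If $P^*$ is held fixed, removing one part lowers this product by a factor of at most $N$, because $P_n^*+m_n^*\le N$.

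Remove all parts larger than $r/2$, of which there are at most $2L/r$, and then remove $\nu$ further parts. If there are not enough parts, then $\Pi^*\le N^{\nu+2L/r}$, and the estimate (\ref{loss}) below shows that depth 0 suffices. Otherwise let $m^0$ be the partition that remains, and let $\Sigma\ge\nu$ be the sum of the removed parts. With $\nu_0=3gr(r+1)/2<\nu$, put
\[
\tilde m_n=m_n^0+3g\quad(n\le r),\qquad \tilde m_{r+1}=\frac{\Sigma-\nu_0}{r+1},\qquad \tilde m_n=0\quad(n>r+1).
\]
Define real numbers $\tilde P_n$ from these by (\ref{vac}). Then $\tilde P_0=N$ and $\tilde P_{r+1}=2d$. For $1\le n\le r$, the removed parts contributed at most $2(\Sigma-\nu)$ to $P_n^*$, while $\tilde m_{r+1}$ contributes $2(\Sigma-\nu_0)(1-\frac n{r+1})$ to $\tilde P_n$. Hence
\begin{equation}
\tilde P_n>2d,\qquad \tilde P_n\ge\Bigl(1-\frac n{r+1}\Bigr)P_n^* .
\label{ptilde}
\end{equation}

Set $P_0=N$, and $P_n=2d$ for $n>r$. We choose the other $P_n$ as even integers in $[\tilde P_n,\tilde P_n+2g]$, using $p_n=\frac12(P_{n-1}+P_{n+1})+1$. First choose $P_2,P_4,\dots,P_r$ in this order so that $p_1,p_3,\dots,p_{r-1}$ are prime. Then choose $P_{r-1},P_{r-3},\dots,P_1$ in this order so that $p_r,p_{r-2},\dots,p_2$ are prime. Each choice asks for a prime in an interval of length $g$, and so is possible. We have
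\[
m_n\ge\tilde m_n-2g=m_n^0+g\quad(n\le r),\qquad m_{r+1}=\tfrac12(P_r-2d)>0 .
\]
Thus $(P_n)$ is a prime profile of depth $r$.

By (\ref{ptilde}),
\[
\binom{P_n+m_n}{m_n}\ge\binom{P_n+m_n^0}{m_n^0}\ge\Bigl(1-\frac n{r+1}\Bigr)^{m_n^0}\binom{P_n^*+m_n^0}{m_n^0}.
\]
Here $m_n^0=0$ for $n>r/2$, and $1-x\ge4^{-x}$ for $0\le x\le\frac12$. So the product of the prefactors is at least $4^{-L/r}$. Also
\[
\binom kj^2\ge\frac1{k+1}\binom{2k}{2j},
\]
because the left side is the largest term in Vandermonde's identity, and $k_n+1\le N$. Altogether, the left side of (\ref{many}) is at least $n_Z(L,d)$ divided by
\begin{equation}
e^{3\sqrt L}\,4^{L/r}\,N^{\nu+2L/r+r}=\exp\bigl(O(L^{2/3}g^{1/3}\log L)\bigr).
\label{loss}
\end{equation}
Since $2/3+0.525/3<0.85$, the lemma follows. \hfill$\Box$

\end{document}
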